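\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, hyperref, enumerate}
\usepackage{fullpage}
\usepackage[enableskew,vcentermath]{youngtab}

\renewcommand\S{{\mathcal S}}
\newcommand\Q{{\mathcal Q}}
\newcommand\W{{\mathcal W}}
\newcommand\BBB{{\mathcal B}}
\newcommand\LL{{\mathcal L}}
\newcommand\CCC{{\mathcal C}}
\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\bDes{bDes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title{Fine sets for Kronecker products with a three-row shape}
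\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
No positive rule is known for the expansion of a Kronecker product $s_\lambda*s_\mu$ in fundamental quasisymmetric functions, or equivalently for the Schur expansion of the Kronecker product of a Schur function and a ribbon. We give such a rule when $\lambda$ is arbitrary and $\mu$ has at most three rows or at most three columns. The rule is a descent statistic on pairs of standard Young tableaux. For $\mu$ with any number of rows, we obtain a positive rule for all ribbons whose inner rows are long enough.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The \emph{Kronecker product} $s_\lambda*s_\mu$ is the Frobenius image of the tensor product $S^\lambda\otimes S^\mu$ of two irreducible representations of the symmetric group $\S_n$. Finding a positive combinatorial rule for its Schur coefficients is one of the main open problems of algebraic combinatorics~\cite[Problem 10]{Stanley_problems}. Any such rule would also give the expansion of $s_\lambda*s_\mu$ in Gessel's fundamental quasisymmetric functions $F_{n,J}$. This coarser expansion is already unknown.

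\begin{problem}\label{prob:main}
Given $\lambda,\mu\vdash n$, find an explicit descent map on $\SYT(\lambda)\times\SYT(\mu)$ such that
\[
s_\lambda*s_\mu=\sum_{(T,U)}F_{n,\Des(T,U)}.
\]
\end{problem}

Let $r_J$ be the ribbon Schur function indexed by $J\subseteq\{1,\dots,n-1\}$. The coefficient of $F_{n,J}$ in $s_\lambda*s_\mu$ is also the coefficient of $s_\lambda$ in $s_\mu*r_J$. Thus Problem~\ref{prob:main} asks for a rule for Kronecker coefficients in which one of the three shapes is replaced by a ribbon.

When two of the three shapes are ribbons, the answer is given by multiplying permutations. This goes back to Lascoux~\cite{Lascoux}, Gessel~\cite{Gessel}, and Garsia and Remmel~\cite{GR}. Elizalde and Roichman~\cite[Theorem 5.12]{ER} proved that multiplying any Schur-positive set of permutations by an inverse descent class has the effect of a Kronecker product with a ribbon. Their argument has two steps. Cutting permutations into segments realizes restriction to a Young subgroup followed by induction, and a sieve over the positions of the cuts then isolates the ribbon. It shows that the product is Schur-positive, but it does not give its Schur coefficients. One might hope to solve Problem~\ref{prob:main} by multiplying two Knuth classes instead, but such products need not even be symmetric~\cite[Section 10]{ER}.

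With two of the shapes unrestricted, Blasiak~\cite{Blasiak} found a rule for Kronecker coefficients whose third shape is a hook, and Liu~\cite{Liu} simplified it. A recent preprint~\cite{Forests} gives a rule, in terms of marked forests, for a two-row shape. For other special families see~\cite{BMS,Campbell}. To our knowledge, no positive rule has been available for arbitrary $\lambda$ and arbitrary three-row $\mu$, whether in the Schur basis or in the fundamental basis.

In this paper we apply the two steps of~\cite{ER} to a tableau and a word that are cut at the same positions. The set of pairs does not depend on the cuts, so the sieve can be evaluated inside it.

\subsection{Summary of main results}

Let $\W_\mu$ be the set of words with $\mu_i$ copies of each letter $i$ such that, for every $i$, each suffix contains at least as many $i$s as $(i+1)$s. Reading a word backwards as a list of row indices identifies $\W_\mu$ with $\SYT(\mu)$. Our main result, restated as Theorem~\ref{thm:three}, solves Problem~\ref{prob:main} for three rows.

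\begin{theorem}\label{main1}
Let $\lambda,\mu\vdash n$, where $\mu$ has at most three rows. With the descent map of Definition~\ref{def:Des},
\[
s_\lambda*s_\mu=\sum_{T\in\SYT(\lambda)}\ \sum_{w\in\W_\mu}F_{n,\Des(T,w)}.
\]
\end{theorem}

Since $s_\lambda*s_\mu=s_{\lambda'}*s_{\mu'}=s_\mu*s_\lambda$, this covers every product in which one of the two shapes has at most three rows or at most three columns. The descent map is local. At most positions $i$ it only compares the cells of $i$ and $i+1$ in $T$ and the letters $w_i$ and $w_{i+1}$. It is corrected on certain disjoint intervals of size $3$, $4$ or $6$.

For a general $\mu$ we have the following, which appears as Theorem~\ref{thm:long}.

\begin{theorem}\label{main2}
Let $\lambda,\mu\vdash n$, where $\mu$ has $\ell$ rows. Suppose that any two elements of $J$ differ by at least $2\ell-3$. Then the coefficient of $F_{n,J}$ in $s_\lambda*s_\mu$ is the number of pairs in $\SYT(\lambda)\times\W_\mu$ for which $J$ is a minimal admissible set, in the sense of Definition~\ref{def:good}.
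\end{theorem}

We do not solve Problem~\ref{prob:main} for all shapes, and we do not obtain the Schur expansion of $s_\lambda*s_\mu$ for three-row $\mu$. Table~\ref{tab:summary} lists the cases that are now known.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cuts} sets up the sieve, and Section~\ref{sec:elementary} treats the cases in which it needs no correction. Theorem~\ref{main1} is proved in Section~\ref{sec:three}. Applications are given in Section~\ref{sec:applications}, and Section~\ref{sec:open} explains what changes with four rows.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|c|}{\bf Known positive rules for $\langle s_\lambda*s_\mu,r_J\rangle$, with $\lambda$ arbitrary}\\
\hline
$\mu$ a hook, any $J$ & \cite{GR,ER}\\
\hline
Any $\mu$, the ribbon of $J$ a hook & \cite{Blasiak,Liu}\\
\hline
$\mu$ with two rows, any $J$ (marked forests) & follows from \cite{Forests}\\
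\hline\hline
\multicolumn{2}{|c|}{\bf New positive rules, with $\lambda$ arbitrary}\\
\hline
$\mu$ with two rows, any $J$ (descent statistic) & Proposition~\ref{prop:two}\\
\hline
$\mu$ with three rows or three columns, any $J$ & Theorem~\ref{thm:three}\\
\hline
$\mu$ with $\ell$ rows, gaps of $J$ at least $2\ell-3$ & Theorem~\ref{thm:long}\\
\hline
\end{tabular}
\caption{Rules for Kronecker products with one ribbon.}
\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tableaux and Knuth classes}

Write $[n]=\{1,\dots,n\}$. Diagrams are drawn in English notation, and translates of a skew shape are identified. Let $A$ be a skew shape with $n$ cells and let $T\in\SYT(A)$. The cell of $i+1$ lies in one of four positions relative to the cell of $i$: immediately to the right, immediately below, strictly northeast, or strictly southwest. The set $\Des(T)$ consists of those $i$ for which $i+1$ is in a lower row than $i$. For a word $w$ of positive integers, $\Des(w)=\{i:w_i>w_{i+1}\}$.

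We call $T$ \emph{column-ordered} if each entry is smaller than all the entries in the columns to its right. Each skew shape has exactly one column-ordered tableau. The \emph{column word} of a semistandard tableau is obtained by reading its columns from left to right, each one from bottom to top.

A \emph{Knuth class of shape $\mu$} is the set of words with a given semistandard insertion tableau of shape $\mu$. The set $\W_\mu$ is the class of the tableau whose $i$th row is filled with $i$s. We use three standard facts; see~\cite[Chapters 2, 3 and 5]{Fulton}.
\begin{enumerate}[(K1)]
\item Replacing a factor of a word by a Knuth-equivalent word does not change its Knuth class.
\item The number of rows of the shape of a word is the length of its longest strictly decreasing subsequence.
\item (Littlewood--Richardson rule.) If $K$ is a Knuth class of shape $\mu$ and $B$ is a skew shape, then the number of semistandard tableaux of shape $B$ with column word in $K$ is $\langle s_B,s_\mu\rangle$.
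\end{enumerate}

\subsection{Quasisymmetric functions and Kronecker products}

A set $S\subseteq[n-1]$ cuts $[n]$ into intervals, with one cut after each element of $S$. Let $\alpha(S)$ be the composition that lists their sizes, and let $M_{n,S}$ be the corresponding monomial quasisymmetric function. Then
\[
F_{n,J}=\sum_{S\supseteq J}M_{n,S},\qquad r_J=\sum_{S\subseteq J}(-1)^{|J\setminus S|}h_{\alpha(S)},
\]
and every symmetric function $f$ of degree $n$ satisfies
\begin{equation}\label{eq:dual}
f=\sum_S\langle f,h_{\alpha(S)}\rangle M_{n,S}=\sum_J\langle f,r_J\rangle F_{n,J};
\end{equation}
see~\cite{Gessel} or~\cite[Sections 7.19 and 7.23]{EC2}. For a set $\BBB$ with a descent map, let $\Q(\BBB)=\sum_{b\in\BBB}F_{n,\Des(b)}$. The coefficient of $M_{n,S}$ in $\Q(\BBB)$ is the number of $b$ with $\Des(b)\subseteq S$, and $\Q(\SYT(A))=s_A$. Following~\cite{AR,ER}, we say that $\BBB$ is \emph{fine} for a representation if $\Q(\BBB)$ is the Frobenius image of that representation.

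The expression $\langle f*g,h\rangle$ is symmetric in $f$, $g$ and $h$. Tensoring with the permutation representation on the cosets of a Young subgroup is the same as restricting to that subgroup and inducing back. Together with the branching rule, this gives the classical formula
\begin{equation}\label{eq:restrict}
s_A*h_\alpha=\sum s_{A_1}\cdots s_{A_m}
\end{equation}
for $\alpha=(\alpha_1,\dots,\alpha_m)$; see also~\cite{GR}. The sum is over all partitions of $A$ into skew shapes $A_1,\dots,A_m$ such that $|A_j|=\alpha_j$ and $A_1\cup\dots\cup A_j$ is an order ideal of $A$ for every $j$.

\section{Cutting a tableau and a word}\label{sec:cuts}

\subsection{Admissible sets}

A \emph{pair} of shape $A$ and size $n$ is $(T,w)$, where $T\in\SYT(A)$ and $w$ is a word of length $n$. For an interval $I\subseteq[n]$, the cells of $T$ with entries in $I$ form a skew shape, called the \emph{shape of $I$}. Restricting $T$ and $w$ to $I$ and renumbering gives a pair $(T_I,w_I)$. We write $I^\circ=\{i:\ i,i+1\in I\}$.

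\begin{defn}\label{def:good}
A pair $(T,w)$ of shape $A$ is \emph{good} if $T$ is column-ordered and $w$ is the column word of a semistandard tableau of shape $A$. Given any pair $(T,w)$, an interval $I$ is \emph{good} if $(T_I,w_I)$ is good. A set $S\subseteq[n-1]$ is \emph{admissible} for $(T,w)$ if it cuts $[n]$ into good intervals.
\end{defn}

\begin{ex}
The pair consisting of $\young(13,24)$ and $2132$ is good, because $2132$ is the column word of $\young(12,23)$. The same tableau with the word $3221$ is not good, but every nonempty subset of $[3]$ is admissible for it.
\end{ex}

The next proposition plays the role of~\cite[Theorem 5.12(1)]{ER}.

\begin{proposition}\label{prop:cut}
Let $A$ be a skew shape with $n$ cells and let $K$ be a Knuth class of shape $\mu\vdash n$. For every $S\subseteq[n-1]$, the coefficient of $M_{n,S}$ in $s_A*s_\mu$ is the number of pairs in $\SYT(A)\times K$ for which $S$ is admissible.
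\end{proposition}

\begin{proof}
By~\eqref{eq:dual} and~\eqref{eq:restrict} with $\alpha=\alpha(S)$, the coefficient equals
\[
\langle s_A*h_\alpha,s_\mu\rangle=\sum\langle s_{A_1}\cdots s_{A_m},s_\mu\rangle.
\]
Apply (K3) to the disconnected shape formed by placing $A_1,\dots,A_m$ from southwest to northeast. It shows that each term counts the tuples of semistandard tableaux of shapes $A_1,\dots,A_m$ whose column words concatenate to a word $w\in K$. Given such a tuple, number the cells of $A_1$ in column order, then those of $A_2$, and so on. The result is a tableau $T\in\SYT(A)$, and $S$ is admissible for $(T,w)$. Conversely, a pair for which $S$ is admissible determines the shapes $A_j$ and the semistandard tableaux.
\end{proof}

\subsection{Obstructions}

\begin{lemma}\label{lem:hereditary}
Every subinterval of a good interval is good.
\end{lemma}

\begin{proof}
It suffices to delete the last or the first element of a good interval. In both cases the standard tableau remains column-ordered. Let $V$ be the semistandard tableau given by Definition~\ref{def:good}.

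Deleting the last element removes the bottom cell of the last column of $V$, and it removes the top letter of that column from the word. The other letters of the column move up by one cell, so each remaining entry of the column increases. These cells have no right neighbors, so the filling is still semistandard.

Deleting the first element removes the top cell and the bottom letter of the first column. Each remaining entry of that column decreases, and these cells have no left neighbors.
\end{proof}

An \emph{obstruction} is an interval that is not good and is minimal with this property. Intervals of size one are always good. Lemma~\ref{lem:hereditary} gives the following.

\begin{observation}\label{obs:hit}
A set $S$ is admissible if and only if it meets $I^\circ$ for every obstruction $I$.
\end{observation}

\begin{defn}\label{def:basic}
The \emph{basic descent set} $\bDes(T,w)$ consists of those $i$ such that, in $T$, one of the following holds:
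\begin{enumerate}[(i)]
\item $i+1$ is strictly southwest of $i$;
\item $i+1$ is immediately to the right of $i$, and $w_i>w_{i+1}$;
\item $i+1$ is immediately below $i$, and $w_i\le w_{i+1}$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:obstructions}
Let $(T,w)$ be a pair whose word has letters in $[\ell]$.
\begin{enumerate}
\item The interval $\{i,i+1\}$ is an obstruction if and only if $i\in\bDes(T,w)$.
\item If $I$ is an obstruction with $|I|\ge3$, then $|I|\le2\ell-2$.
\item If $\ell=3$ and $I$ is an obstruction with $|I|\ge3$, then $I$ has shape $(2,1)$, $(2,2)/(1)$ or $(2,2)$, and $w_I$ contains $321$ as a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows by checking the four relative positions of $i$ and $i+1$.

Let $I$ be an obstruction with $|I|\ge3$. By part 1, $I^\circ$ contains no basic descent. Hence $T_I$ is column-ordered, and $w_I$ strictly decreases along the entries of each column. Write the letters belonging to each column into that column from bottom to top. The resulting filling has strictly increasing columns. It is not semistandard, so some entry is larger than its right neighbor. By minimality, $I$ consists of the two columns involved.

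Let the entries of the left and right columns be $x_1<\dots<x_a$ and $y_1<\dots<y_b$, and suppose that $x_r>y_s$ lie in the same row. Then
\begin{equation}\label{eq:chain}
y_1<\dots<y_s<x_r<\dots<x_a
\end{equation}
is a chain of $N=s+a-r+1$ letters, so $N\le\ell$. In a skew shape, the right column begins and ends weakly higher than the left one. This means that $s\ge r$ and $a-r\ge b-s$. Hence $N\ge a+1$, with equality exactly when the tops of the columns are aligned, and $N\ge b+1$, with equality exactly when their bottoms are aligned. In particular $|I|=a+b\le2\ell-2$, proving part 2.

If $\ell=3$, then $\max(a,b)=2$ and $N=3$. The tops are aligned if $a=2$, and the bottoms are aligned if $b=2$. This leaves the three shapes in the statement. Finally, the chain~\eqref{eq:chain} read backwards is a subsequence of $w_I$.
\end{proof}

\section{Two rows, and ribbons with long rows}\label{sec:elementary}

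In this section and the next, $A$ is any skew shape with $n$ cells and $\mu\vdash n$.

\begin{proposition}\label{prop:two}
If $\mu$ has at most two rows, then
\[
s_A*s_\mu=\sum_{T\in\SYT(A)}\ \sum_{w\in\W_\mu}F_{n,\bDes(T,w)}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:obstructions}, all obstructions have size two. Thus $S$ is admissible if and only if $\bDes(T,w)\subseteq S$. By Proposition~\ref{prop:cut}, both sides have the same coefficient of $M_{n,S}$.
\end{proof}

\begin{theorem}\label{thm:long}
Suppose that $\mu$ has $\ell$ rows and that any two elements of $J\subseteq[n-1]$ differ by at least $2\ell-3$. Then $\langle s_A*s_\mu,r_J\rangle$ is the number of pairs in $\SYT(A)\times\W_\mu$ for which $J$ is admissible and no proper subset of $J$ is admissible.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cut} and the formula for $r_J$,
\[
\langle s_A*s_\mu,r_J\rangle=\sum_{(T,w)}\ \sum_{\substack{S\subseteq J\\ S\text{ admissible}}}(-1)^{|J\setminus S|}.
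\]
Fix $(T,w)$. If $J$ is not admissible, the inner sum is empty by Observation~\ref{obs:hit}. Otherwise $J$ meets $I^\circ$ for every obstruction $I$. By Lemma~\ref{lem:obstructions} and the assumption on $J$, it does so in exactly one element. Let $J_0\subseteq J$ be the set of elements that arise in this way. A subset of $J$ is admissible if and only if it contains $J_0$. The inner sum is therefore $1$ if $J_0=J$ and $0$ otherwise.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:long} cannot be lowered for $\ell=3$. For $A=(2,2)$, $\mu=(2,1,1)$ and $J=\{1,3\}$ there are two such pairs, whereas $\langle s_A*s_\mu,r_J\rangle=1$.
\end{remark}

\section{Three rows}\label{sec:three}

Throughout this section all words have letters in $\{1,2,3\}$. Obstructions of sizes $3$ and $4$ now occur, and a single pair may contribute negative terms to the sieve. We will enclose these obstructions in disjoint intervals of size at most $6$. Summing over all the ways of refilling such an interval produces a Kronecker product in $\S_3$, $\S_4$ or $\S_6$, which can be computed once and for all.

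\subsection{Special intervals}

By (K2), the words of length four that contain $321$ as a subsequence are those of shape $(2,1,1)$. They form three Knuth classes:
\begin{equation}\label{eq:four}
\{3211,3121,1321\},\qquad\{3212,3221,2321\},\qquad\{3213,3231,3321\}.
\end{equation}
We also need the class
\begin{equation}\label{eq:six}
\W_{(2,2,2)}=\{321321,\ 323121,\ 323211,\ 332121,\ 332211\}.
\end{equation}
The two pairs
\[
\left(\young(123,456)\,,\ 321321\right)\qquad\text{and}\qquad\left(\young(14,25,36)\,,\ 321321\right)
\]
are called \emph{exceptional}.

\begin{defn}\label{def:special}
A pair $(T,w)$ is \emph{special} if it is of one of the following types.
\begin{description}
\item[Type 3.] $T$ has shape $(2,1)$ or $(2,2)/(1)$, and $w=321$.
\item[Type 4.] $T$ has shape $(2,2)$, and $w$ appears in~\eqref{eq:four}.
\item[Type 6.] $T$ has shape $(3,3)$ or $(2,2,2)$, $w$ appears in~\eqref{eq:six}, and the pair is not exceptional.
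\end{description}
Given any pair $(T,w)$, an interval $I$ is \emph{special} if $(T_I,w_I)$ is special. A \emph{window} of $(T,w)$ is a special interval that is maximal under inclusion.
\end{defn}

\begin{observation}\label{obs:special}
\begin{enumerate}
\item By Lemma~\ref{lem:obstructions}, every obstruction of size at least three is special, and so it lies in a window.
\item An exceptional pair has no special intervals. Indeed, a factor of $321321$ of length three or four that contains $321$ as a subsequence covers the first three or the last three positions, and these cells lie in a single row or column.
\item Rotate $T$ by $180$ degrees and replace each entry $i$ by $n+1-i$. Reverse $w$ and replace each letter $x$ by $4-x$. This operation, which we call \emph{rotation}, reflects the special intervals and the basic descents of the pair.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:corner}
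Suppose that the shape of $[p,q]$ is a rectangle with at least two rows and at least two columns. Then the cell of $q+1$ is not adjacent to the cell of $q$, and the cell of $p-1$ is not adjacent to the cell of $p$.
\end{lemma}

\begin{proof}
The entry $q$ is in the southeast corner of the rectangle. Suppose that $q+1$ is immediately to its right. The cell above $q$ belongs to the rectangle. It follows that the cell above $q+1$ belongs to the skew shape, and that its entry is larger than $p$ and smaller than $q+1$. This is impossible, because that cell is outside the rectangle. The other cases follow by transposing and rotating the tableau.
\end{proof}

The next lemma is where it matters most that there are only three letters.

\begin{lemma}\label{lem:overlap}
If two special intervals intersect, then their union is special. In particular, the windows of a pair are disjoint.
\end{lemma}

\begin{proof}
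We may assume that neither interval contains the other, so they are $I=[p,q]$ and $I'=[p',q']$ with $p<p'\le q<q'$. The word $u=w_{I\cap I'}$ is a nonempty proper suffix of $w_I$ and a proper prefix of $w_{I'}$.

First suppose that neither interval has type 4. In $321$ and in the words of~\eqref{eq:six}, the numbers of $1$s, $2$s and $3$s are weakly decreasing in every suffix and weakly increasing in every prefix. Hence $u$ contains each letter equally often. It follows that both intervals have type 6 and that $u=321$, so $w_I=321321$. The three common cells form the intersection of two rectangles, so they are a full row or a full column of the shape of $I$. Then $(T_I,w_I)$ is exceptional, a contradiction.

By rotation, we may now assume that $I$ has type 4. Consider three cases.
\begin{itemize}
\item Suppose that $|u|=1$. By Lemma~\ref{lem:corner}, the first two cells of $I'$ are not adjacent. Among the special shapes, this is possible only for $(2,2)/(1)$. Thus $w_{I'}=321$ and $w_I=3213$. The southeast corner of the square is either the southwest cell or the northeast cell of the shape of $I'$. Accordingly, $I\cup I'$ has shape $(3,3)$ or $(2,2,2)$, and its word is $321321$.

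\item Suppose that $|u|=2$. The words in~\eqref{eq:four} end in $11$, $12$, $13$, $21$ or $31$. Words of types 3 and 6 begin with $32$ or $33$, and words of type 4 begin with $13$, $23$, $31$, $32$ or $33$. Hence $I'$ has type 4 and $u$ is $13$ or $31$, so the word of $I\cup I'$ is $321321$ or $323121$. The two squares share a side, so their union has shape $(3,3)$ or $(2,2,2)$.

\item Suppose that $|u|=3$. Then $I'$ has type 4 or 6, so its shape is a rectangle containing three cells of the square. It must contain the fourth cell too, contradicting $p\notin I'$.
\end{itemize}
In the first two cases, $I\cup I'$ contains the special interval $I$. By Observation~\ref{obs:special}(2) it is not exceptional, and so it is special of type 6.
\end{proof}

\subsection{The descent set of a pair}

A \emph{local class} is the set of all special pairs with a given shape whose words lie in a given Knuth class. Table~\ref{tab:local} lists the local classes, together with a symmetric function $\Phi(\LL)$ for each class $\LL$.

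\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
Type & Shape & Knuth class & $|\LL|$ & $\Phi(\LL)$\\
\hline
3 & $(2,1)$ or $(2,2)/(1)$ & $\{321\}$ & 2 & $s_{21}$\\
4 & $(2,2)$ & any one in \eqref{eq:four} & 6 & $s_{31}+s_{211}$\\
6 & $(2,2,2)$ & \eqref{eq:six} & 24 & $s_{42}+s_{222}+s_{3111}$\\
6 & $(3,3)$ & \eqref{eq:six} & 24 & $s_{2211}+s_{33}+s_{411}$\\
\hline
\end{tabular}
\caption{The local classes.}
\label{tab:local}
\end{table}

In each of the last two rows, the shapes that occur in $\Phi(\LL)$ have $9+5+10=24$ standard tableaux in total. Fix a bijection from $\LL$ to these $24$ tableaux. Any choice will do; for instance, one may list both sets lexicographically.

\begin{defn}\label{def:Des}
The \emph{descent set} of a special pair $(T,w)$ is defined as follows.
\begin{itemize}
\item In type 3, it is $\Des(T)$.
\item In type 4, it is $\Des(w)$ if $T$ is column-ordered, and $[3]\setminus\Des(w)$ otherwise.
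\item In type 6, it is the descent set of the tableau assigned to $(T,w)$ by the fixed bijection.
\end{itemize}
For an arbitrary pair $(T,w)$, call a position $i\in[n-1]$ \emph{outer} if it does not belong to $I^\circ$ for any window $I$. The set $\Des(T,w)$ consists of the outer positions in $\bDes(T,w)$, together with, for each window $I=[p,q]$, the descent set of $(T_I,w_I)$ shifted by $p-1$.
\end{defn}

\begin{ex}
The following table shows $\Des(T,w)$ for $\lambda=(3,2)$ and $\mu=(2,2,1)$. Tableaux are written row by row, and entries in bold come from pairs that have a window.
\[
\begin{array}{c|ccccc}
 & 32121 & 32211 & 21321 & 23121 & 23211\\ \hline
123/45 & 1234 & 13 & 134 & 234 & 23\\
124/35 & \mathbf{24} & 124 & 124 & 24 & 24\\
125/34 & \mathbf{3} & \mathbf{2} & 123 & 2 & \mathbf{1}\\
134/25 & \mathbf{14} & 34 & \mathbf{4} & 14 & 134\\
135/24 & \mathbf{12} & \mathbf{13} & \mathbf{3} & 13 & \mathbf{23}
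\end{array}
\]
These are the descent sets of the $25$ standard tableaux of size $5$ with at least two rows, in agreement with
$s_{32}*s_{221}=s_{41}+s_{32}+s_{311}+s_{221}+s_{2111}+s_{11111}$.
\end{ex}

\begin{lemma}\label{lem:local}
Let $\LL$ be a local class of pairs of size $m$, and let $S\subseteq[m-1]$. The number of pairs in $\LL$ for which $S$ is admissible equals the number of pairs in $\LL$ whose descent set is contained in $S$.
\end{lemma}

\begin{proof}
We show that both numbers equal the coefficient of $M_{m,S}$ in $\Phi(\LL)$.

For the second number, it suffices to check that $\Q(\LL)=\Phi(\LL)$. In type 3 the descent sets are $\{1\}$ and $\{2\}$. In type 4, the three words of a class have descent sets $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, which give $s_{211}$, and their complements give $s_{31}$. In type 6 the equality holds by definition.

For the first number, apply Proposition~\ref{prop:cut} to the shape and the Knuth class of $\LL$. We have $s_{22/1}=s_{21}$, and the character tables of $\S_3$, $\S_4$ and $\S_6$ give
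\begin{align*}
s_{21}*s_{111}&=s_{21}, & s_{222}*s_{222}&=s_6+s_{42}+s_{222}+s_{3111},\\
s_{22}*s_{211}&=s_{31}+s_{211}, & s_{33}*s_{222}&=s_{1^6}+s_{2211}+s_{33}+s_{411}.
\end{align*}
This settles types 3 and 4. In type 6 we must subtract the contribution of the exceptional pair. By Observation~\ref{obs:special}, all of its obstructions have size two, so it contributes the coefficient of $M_{6,S}$ in $F_{6,D}$, where $D$ is its basic descent set. For shape $(2,2,2)$ we have $D=\emptyset$ and $F_{6,D}=s_6$. For shape $(3,3)$ we have $D=[5]$ and $F_{6,D}=s_{1^6}$. What remains is $\Phi(\LL)$.
\end{proof}

\subsection{Refilling windows}

To \emph{refill} a window $I$ of $(T,w)$ is to replace $(T_I,w_I)$ by any member of its local class. The new tableau is standard and has the same shape as $T$. By (K1), the new word is in the Knuth class of $w$.

\begin{lemma}\label{lem:refill}
Refilling a window changes neither the set of windows nor the set of outer basic descents.
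\end{lemma}

\begin{proof}
Let $(T',w')$ be obtained from $(T,w)$ by refilling the window $I=[p,q]$.

The interval $I$ is special for $(T',w')$, so it lies in a window $H$ of $(T',w')$. Suppose that $H\ne I$, so that $H$ has type 4 or 6. The shape of $H$ and the Knuth class of its word are the same in both pairs. Moreover, $(T_H,w_H)$ is not exceptional, since it contains the special interval $I$. Thus $H$ is special for $(T,w)$, contradicting the maximality of $I$. So $I$ is a window of both pairs. By Lemma~\ref{lem:overlap}, in each pair every special interval is contained in $I$ or disjoint from it. The special intervals disjoint from $I$ are the same in both pairs, and hence so are the windows.

The only outer positions that can be affected are $p-1$ and $q$. By rotation it is enough to consider $q$, assuming that $q<n$.
\begin{itemize}
\item If $I$ has type 4 or 6, the cell of $q$ is the southeast corner in both pairs. By Lemma~\ref{lem:corner} it is not adjacent to the cell of $q+1$. Whether $q$ is a basic descent therefore does not depend on the letters, and it is unchanged.

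\item If $I$ has shape $(2,2)/(1)$, then neither the cell of $q$ nor the letter $w_q$ changes.

\item Suppose that $I$ has shape $(2,1)$ and occupies rows $r$ and $r+1$. Since $w_q=w'_q=1$, in each pair the position $q$ is a basic descent if and only if $q+1$ is in a lower row than $q$. The entry $q$ is in row $r$ or $r+1$, so the answer can change only if $q+1$ is in row $r+1$. In that case $q+1$ completes the shape of $I$ to a square, whose word begins with $321$. Then $[p,q+1]$ is special, contradicting the maximality of $I$.\qedhere
\end{itemize}
\end{proof}

We can now prove Theorem~\ref{main1}, in a form that allows skew shapes.

\begin{theorem}\label{thm:three}
Let $A$ be a skew shape with $n$ cells, and let $\mu\vdash n$ have at most three rows. Then $\SYT(A)\times\W_\mu$, with the descent map of Definition~\ref{def:Des}, is a fine set for $S^A\otimes S^\mu$. That is,
\[
s_A*s_\mu=\sum_{T\in\SYT(A)}\ \sum_{w\in\W_\mu}F_{n,\Des(T,w)}.
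\]
\end{theorem}

\begin{proof}
Fix $S\subseteq[n-1]$. By Proposition~\ref{prop:cut}, it suffices to show that the number of pairs for which $S$ is admissible equals the number of pairs with $\Des(T,w)\subseteq S$.

Call two pairs equivalent if one is obtained from the other by a sequence of refillings, and let $\CCC$ be an equivalence class. By Lemma~\ref{lem:refill}, all pairs in $\CCC$ have the same windows $I_1,\dots,I_m$ and the same set $E$ of outer basic descents. The windows are disjoint, so restricting to them is a bijection from $\CCC$ to a product $\LL_1\times\dots\times\LL_m$ of local classes. Let $S_j$ be the set $S\cap I_j^\circ$, renumbered along with $I_j$.

Every obstruction either lies in a window or has the form $\{i,i+1\}$ with $i\in E$. By Observation~\ref{obs:hit}, the set $S$ is admissible for a pair in $\CCC$ if and only if $E\subseteq S$ and, for every $j$, the set $S_j$ is admissible for its restriction to $I_j$. On the other hand, the descent set of a pair in $\CCC$ is contained in $S$ if and only if $E\subseteq S$ and, for every $j$, the descent set of its restriction to $I_j$ is contained in $S_j$.

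If $E\not\subseteq S$, both counts over $\CCC$ are zero. Otherwise each count is a product of $m$ factors, and corresponding factors agree by Lemma~\ref{lem:local}. Summing over all classes $\CCC$ proves the theorem.
\end{proof}

\section{Applications}\label{sec:applications}

For $\mu$ with at most three rows, let
\[
d_{\lambda,\mu}(J):=|\{(T,w)\in\SYT(\lambda)\times\W_\mu:\ \Des(T,w)=J\}|.
\]
Theorem~\ref{thm:three} and Equation~\eqref{eq:dual} give the following.

\begin{corollary}\label{cor:ribbon}
If $\mu\vdash n$ has at most three rows, then for every $J\subseteq[n-1]$,
\[
s_\mu*r_J=\sum_{\lambda\vdash n}d_{\lambda,\mu}(J)\,s_\lambda.
\]
\end{corollary}

The set $\Des(T,w)$ is found by inspecting intervals of size at most six. With unary input, the coefficients in Corollary~\ref{cor:ribbon} therefore belong to $\#\mathsf{P}$, the class used in~\cite{IPP} to formalize the notion of a combinatorial interpretation.

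Let $D_{n,J}^{-1}$ be the set of permutations whose inverse has descent set $J$. By~\cite[Theorem 5.12]{ER}, the multiset product of a fine set $\BBB\subseteq\S_n$ with $D_{n,J}^{-1}$ satisfies $\Q(\BBB D_{n,J}^{-1})=\Q(\BBB)*r_J$. Corollary~\ref{cor:ribbon} makes its Schur expansion explicit whenever $\Q(\BBB)$ involves only shapes with at most three rows. Here is an instance.

\begin{corollary}
Let $\BBB\subseteq\S_n$ be a disjoint union of Knuth classes of $4321$-avoiding permutations, of shapes $\mu^{(1)},\dots,\mu^{(t)}$. Then
\[
\Q(\BBB D_{n,J}^{-1})=\sum_{\lambda\vdash n}\ \sum_{i=1}^t d_{\lambda,\mu^{(i)}}(J)\,s_\lambda.
\]
\end{corollary}

Finally, let $R_k$ be the degree $k$ component of the coinvariant algebra of $\S_n$. By the theorem of Lusztig and Stanley~\cite[Proposition 4.11]{Stanley_inv}, its Frobenius image is the sum of the $r_J$ over all sets $J$ whose elements add up to $k$.

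\begin{corollary}
If $\mu$ has at most three rows, the multiplicity of $S^\lambda$ in $S^\mu\otimes R_k$ is the number of pairs $(T,w)\in\SYT(\lambda)\times\W_\mu$ with $\sum_{i\in\Des(T,w)}i=k$.
\end{corollary}

\section{Final remarks and open problems}\label{sec:open}

Organizing a sieve by the overlaps of minimal forbidden factors is the idea behind the cluster method of Goulden and Jackson~\cite{GJ} and behind Anick's resolution~\cite{Anick}. In our setting, Lemma~\ref{lem:overlap} shows that these overlaps stay bounded when there are three letters. This fails with four letters. Take the column-ordered tableau of shape $(m,m)$ and the word whose consecutive blocks of length two are $41,32,41,32,\dots$. Any two neighboring columns form an obstruction, so there are arbitrarily long chains of overlapping obstructions. Our argument therefore does not extend as it stands.

\begin{question}
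For each fixed $\ell\ge4$, does Problem~\ref{prob:main} have a solution for all $\mu$ with $\ell$ rows in which the descent at a position depends only on a neighborhood of bounded size?
\end{question}

Since the set in Theorem~\ref{thm:three} is fine, it admits a descent-preserving bijection to a disjoint union of sets $\SYT(\nu)$. An explicit bijection of this kind would give the Kronecker coefficients themselves.

\begin{problem}
For $\mu$ with three rows, construct a descent-preserving bijection from $\SYT(\lambda)\times\W_\mu$ to a disjoint union of sets of the form $\SYT(\nu)$.
\end{problem}

\end{document}
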